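\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\qc}[1]{\mathsf{#1}}
\newcommand{\nil}{\mathbf{nil}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cf}[1]{\langle #1\rangle}
\newcommand{\rto}[1]{\xrightarrow{#1}}
\newcommand{\resp}[1]{\overset{#1}{\rightsquigarrow}}
\newcommand{\rel}{\mathrel{\mathcal{R}}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\up}{\mathord{\uparrow}}
\newenvironment{pf}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]

\title{Congruence of probabilistic bisimilarities\\ for quantum processes}
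\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The process algebra qCCS was introduced together with a strong and a weak probabilistic bisimilarity, and it was left open whether these are preserved by parallel composition. Later congruence theorems avoid the question by requiring bisimulations to be closed under all quantum operations of the environment. We show that for processes this requirement is redundant. If two processes are bisimilar in a single, explicitly given, unentangled context, then in every context they are related by a bisimulation which has the closure property. This enables us to settle the original question. The answer is negative, but the only obstruction is the time at which a process gives up a qubit. We determine exactly the largest relations preserved by parallel composition, and the largest congruences (restriction included), that are contained in the two bisimilarities. Furthermore, for full qCCS, with recursion and quantum input, ground bisimilarity of processes is shown to coincide with open bisimilarity, in both the strong and the weak version.
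\end{abstract}

\section{Introduction}

Quantum communication protocols are built from parties which run concurrently and exchange both classical messages and qubits. Several process algebras have been designed to describe them, among them QPAlg \cite{JL04}, CQP \cite{GN05} and qCCS \cite{FDJY07}. To verify a protocol one party at a time, one needs an equivalence which is preserved by parallel composition. This is harder to obtain than in the classical case. A partner may hold qubits entangled with those of a process, measure them, or transform a qubit it has received and send it back.

Feng, Duan, Ji and Ying \cite{FDJY07} defined strong and weak probabilistic bisimilarities $\sim$ and $\approx$ for qCCS. Their main theorem states that bisimilarity of $P$ and $Q$ passes to $P\|R$ and $Q\|R$ in two cases: when $P$ and $Q$ input no qubits, and when $R$ performs no quantum operations. They introduced the relation which holds when $P\|R\sim Q\|R$ for all $R$, and asked whether it equals $\sim$. They also observed that restriction does not preserve bisimilarity. Preservation by parallel composition is recorded as still open in \cite{FDY12}.

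Subsequent work obtained congruences by changing the equivalence. In \cite{YFDJ09} classical data are excluded and quantum operations are visible. In \cite{FDY12}, and in the open bisimulation of Deng and Feng \cite{DF12}, the definition quantifies over the super-operators which the environment might apply during a run. The version without this quantification is called ground bisimulation, and it is the version for which checking algorithms have been designed \cite{FDY14,QDD20,WYL24}. It is known to suffice for processes without quantum input, and recursion-free processes can be modified so as to have none \cite{FDY14,FY15}. Recently, Ceragioli et al.\ \cite{CGLT26} studied the same closure condition for a different, scheduler-based equivalence. They show that it cannot be omitted there in general, but is unnecessary for a certain class of processes.

The purpose of this paper is to remove both the side conditions of \cite{FDJY07} and the closure condition of \cite{DF12}. Our results are as follows.
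\begin{enumerate}
\item Two processes which are bisimilar in one explicit context are bisimilar in all contexts, by a bisimulation closed under all operations of the environment (Theorem \ref{thm:test}). The context can be chosen without entanglement.
\item Neither $\sim$ nor $\approx$ is preserved by parallel composition. The largest subrelations which are preserved are obtained by making one more thing observable, namely that a process does not own a given qubit (Theorem \ref{thm:par}). This answers the question of \cite{FDJY07}. We also determine the largest congruences, for all combinators, contained in $\sim$ and $\approx$ (Theorem \ref{thm:cong}).
\item With arbitrary recursion and quantum input, ground and open bisimilarity of processes coincide (Theorem \ref{thm:open}).
\end{enumerate}

The idea is to feed a process only with fresh halves of correlated pairs, and never to touch the other halves or the outputs. Every other run is then the image of such a run under a linear map on qubits which the process does not own. Bisimilar configurations agree on those qubits, so the map gives them the same weight and carries bisimulations to bisimulations.

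The underlying linear algebra is familiar from quantum information. Faithful states are due to D'Ariano and Lo Presti \cite{DL03}, and separable states were used for process tomography in \cite{Al03}. For maximally entangled pairs our Lemma \ref{lem:widen} is post-selected teleportation \cite{BB93}, which is also the mechanism behind the link product of quantum networks \cite{CDP09}. Linearity is used in \cite{AGN13} to check the input-output behavior of protocols on finitely many states. What we add is that the branching structure, with its nondeterministic choices and their probabilistic combinations, is transported as well. The passage from closure under the environment to parallel composition (Lemma \ref{lem:par}) follows the pattern of \cite{FDY12,DF12}.

\subsection{Overview of this paper}

Section 2 collects the notions we need on quantum states and probabilistic transition systems. Section 3 recalls qCCS and defines the bisimulations. Section 4 reduces bisimilarity to a single context. The reduction is applied to the equivalences of \cite{FDJY07} in Section 5, and to open bisimilarity in Section 6. Section 7 lists some remaining problems.

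\section{Preliminaries}

\subsection{Faithful states}

We use the standard notions of quantum theory \cite{NC00}. An \emph{operator on} a set $X$ of qubits is a trace-class operator on their joint state space, and $\tr_X$ is the partial trace over $X$. For infinite $X$ the state space is the separable tensor product with reference vector $|0\rangle$. A map defined on some of the qubits is extended to the others by the identity.

\begin{defn}\rm
A two-qubit state is \emph{faithful} if it can be written as $\sum_{j=1}^4E_j\otimes F_j$, where both $\{E_j\}$ and $\{F_j\}$ are bases of the space of $2\times2$ matrices.
\end{defn}

The EPR state is faithful. For a separable example, let $\pi_1,\dots,\pi_4$ be the projectors onto $|0\rangle$, $|1\rangle$, $(|0\rangle+|1\rangle)/\sqrt2$ and $(|0\rangle+i|1\rangle)/\sqrt2$. They form a basis, so for each $k\ge1$ the state
\begin{equation}\label{eq:omega}
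\omega_k=(1-2^{-k})\,\pi_1\otimes\pi_1+2^{-k-2}\sum_{j=1}^4\pi_j\otimes\pi_j
\end{equation}
is faithful. Since $\sum_k\|\omega_k-\pi_1\otimes\pi_1\|_1<\infty$, the infinite product $\bigotimes_k\omega_k$ converges in trace norm to a density operator.

\subsection{Probabilistic transition systems}

A transition $\C\rto\alpha\mu$ leads from a state to a finitely supported distribution. It is convenient to allow finitely supported nonnegative measures of any mass, and to identify a state with its point distribution. Transitions and relations are lifted to measures as follows, all sums being finite and all $p_j$ positive:
\begin{itemize}
\item $\sum_jp_j\C_j\rto\alpha\sum_jp_j\nu_j$ if $\C_j\rto\alpha\nu_j$ for all $j$;
\item $\sum_jp_j\C_j\rel\sum_jp_j\D_j$ if $\C_j\rel\D_j$ for all $j$. We call the family $(p_j,\C_j,\D_j)$ a \emph{coupling}.
\end{itemize}
The $\C_j$ need not be distinct, and the sums may be empty. We write $\mu\Rightarrow\nu$ if $\nu$ is reached by finitely many moves, in each of which one part of the measure performs $\tau$ and the rest stays idle.

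A \emph{response} $\D\resp\alpha\nu$ has one of three meanings, depending on the \emph{mode}. In the \emph{simple} mode it is a single $\alpha$-transition of $\D$. In the \emph{strong} mode it is a lifted one, that is, a convex combination of such transitions. In the \emph{weak} mode it is $\Rightarrow$ if $\alpha=\tau$, and $\Rightarrow\rto\alpha\Rightarrow$ otherwise. The last two are the combined transitions and combined weak transitions of \cite{SL95,FDJY07}, with the usual understanding that an adversary may halt. They are linear, and they are left-decomposable: a response of $\sum_ip_i\mu_i$ splits into responses of the $\mu_i$. Moreover, the lifting of relations commutes with their composition. These facts are proved in \cite[Section 3]{DF12}.

A symmetric relation $\R$ has the \emph{transfer property} if, whenever $\C\rel\D$ and $\C\rto\alpha\mu$, there is a response $\D\resp\alpha\nu$ with $\mu\rel\nu$.

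\section{Basic definitions of qCCS}

\subsection{Syntax}

There are countably many quantum variables, forming the set $qVar$, and infinitely many classical channels $c$ and quantum channels $\qc c$, forming the set $Chan$. The \emph{finite calculus} of \cite{FDJY07} has the processes
\begin{align*}
P::={}&\nil\mid c?x.P\mid c!e.P\mid \qc c?q.P\mid \qc c!q.P\mid U[\bar q].P\mid M[\bar q;x].P\\
&\mid P+P\mid P\|P\mid P[f]\mid P\backslash L\mid \mathbf{if}\ b\ \mathbf{then}\ P.
\end{align*}
Here $U$ is unitary, $M$ is Hermitian, $\bar q$ is a list of distinct quantum variables, $f$ is a relabeling function and $L\subseteq Chan$. The set $qv(P)$ consists of the quantum variables of $P$ not bound by an input. We say that $P$ \emph{owns} them. One requires $q\notin qv(P)$ in $\qc c!q.P$, and $qv(P)\cap qv(Q)=\emptyset$ in $P\|Q$. A process is closed if it has no free classical variables.

The \emph{recursive calculus} of \cite{FDY12,DF12} has in addition the prefix $\tau$, prefixes $\E[\bar q]$ for trace-preserving super-operators $\E$, and process constants. A constant owns its quantum parameters, and these include all free quantum variables of its defining process.

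\subsection{Operational semantics}

As in \cite{FDY14}, we separate the part of a transition which does not depend on the quantum state. A \emph{step} of a closed process has the form $P\rto\alpha\{(\A_i,P_i)\}_i$, with finitely many completely positive maps $\A_i$. We write $P\rto\alpha P'$ if there is one branch and its map is the identity.

The prefixes $\tau$, $U[\bar q]$ and $\E[\bar q]$ give $\tau$-steps with one branch and the evident map. If $M=\sum_i\lambda_i\Pi_i$ is the spectral decomposition, then $M[\bar q;x].P$ has a $\tau$-step with branches $(\rho\mapsto\Pi_i\rho\Pi_i,\ P[\lambda_i/x])$. Classical input and output are as in value-passing CCS, and
\[
\qc c!q.P\rto{\qc c!q}P,\qquad \qc c?q.P\rto{\qc c?r}P[r/q]\quad\text{if }r\notin qv(\qc c?q.P).
\]
The other constructs, including the synchronization of complementary actions, have their CCS rules. There is one side condition: a component of a parallel composition may perform $\qc c?r$ on its own only if the other component does not own $r$. Induction on the rules gives the following facts.

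\begin{lem}\label{lem:step}
Let $P\rto\alpha\{(\A_i,P_i)\}_i$.
\begin{enumerate}
\item The maps $\A_i$ act on $qv(P)$ and their sum is trace-preserving. We have $qv(P_i)\subseteq qv(P)$, except that $\qc c?r$ may add $r$. If $\alpha=\qc c!r$, then $r$ is owned before the step and not after it.
\item Applying a permutation of $qVar$ to the step gives a step.
\item If $\alpha=\qc c?r$, then $P$ has a step $\qc c?r'$ for every $r'\notin qv(P)$.
\end{enumerate}
\end{lem}

The rule for $+$ allows a process such as $\qc c?q.\nil+U[r].\nil$ to input a variable $r$ which it already owns. We call this a \emph{self-input}. A process is \emph{$L$-blocked} if all its steps are inputs or outputs on channels in $L$. It is \emph{stuck} if it has no steps.

A \emph{context} $\Gamma$ is written $X=\rho$, where $\rho$ is a density operator on $X\subseteq qVar$. The set $X$ is finite in the finite calculus, and is $qVar$ in the recursive calculus. A \emph{configuration} $\cf{P;X=\rho}$ consists of a closed process and a context with $qv(P)\subseteq X$. We omit $X$ when it is clear. For a positive operator $A$, let $[P;A]$ be the measure of mass $\tr A$ at $\cf{P;A/\tr A}$, and let it be zero if $A=0$. Each step whose label mentions no variable outside $X$ gives a transition
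\[
\cf{P;X=\rho}\rto\alpha\sum_i\,[P_i;\A_i\rho].
\]
In the finite calculus, a step $P\rto{\qc c?r}P'$ with $r\notin X$ also gives, for each one-qubit state $\sigma$, the transition
\[
\cf{P;X=\rho}\rto{\qc c?r:\sigma}\cf{P';X\cup\{r\}=\sigma\otimes\rho}.
\]
These are exactly the transitions of \cite{FDJY07} and \cite{DF12}, respectively.

\subsection{Bisimulations}

All the relations below relate only configurations over the same set $X$.

\begin{defn}\label{def:kinds}\rm
We consider three \emph{kinds} of bisimulation.
\begin{enumerate}
\item In the finite calculus, a \emph{plain bisimulation} is a symmetric relation with the transfer property, in which related stuck configurations have equal contexts.
\item In the finite calculus, let $L\subseteq Chan$. The \emph{$L$-system} is obtained by deleting the self-inputs on channels in $L$, and adding a \emph{release loop} $\C\rto{r\up}\C$ at $\C=\cf{P;X=\rho}$ for each $r\in X-qv(P)$. An \emph{$L$-bisimulation} is a symmetric relation with the transfer property in the $L$-system, in which two related configurations have equal contexts whenever both are $L$-blocked.
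\item In the recursive calculus, a \emph{ground bisimulation} is a symmetric relation with the transfer property, such that $\cf{P;\rho}\rel\cf{Q;\sigma}$ implies $qv(P)=qv(Q)$ and $\tr_{qv(P)}\rho=\tr_{qv(Q)}\sigma$.
\end{enumerate}
The condition other than the transfer property is called the \emph{state clause}. Two configurations are bisimilar if some bisimulation relates them. Two processes are bisimilar if, for all values of their free classical variables, they are bisimilar in every context containing their quantum variables.
\end{defn}

For each kind and mode, bisimilarity of configurations is itself a bisimulation. In the finite calculus we use the strong and the weak mode. We write $\sim$ and $\approx$ for the plain bisimilarities, $\sim_L$ and $\approx_L$ for the $L$-bisimilarities, and $\asymp$ for either $\sim$ or $\approx$. Every $\emptyset$-bisimulation is plain. In the strong mode the release loops just demand that related processes own the same qubits, a condition also found in \cite{FDY12}. In the weak mode they allow one process to give up a qubit later than the other, by $\tau$-moves.

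In \cite{FDJY07} bisimulations are required to be equivalence relations. This makes no difference.

\begin{lem}
On processes, $\sim$ and $\approx$ are the bisimilarities of \cite{FDJY07}.
\end{lem}
\begin{pf}
A bisimulation of \cite{FDJY07}, restricted to pairs over the same $X$, is plain. Conversely, let $\R$ be plain. By linearity and left-decomposability, the transfer property extends from transitions to responses, and hence it holds for the equivalence relation $\R^*$. It remains to check the state clause for a chain $\C_0\rel\cdots\rel\C_n$ whose ends are stuck. In the strong mode every $\C_i$ is stuck, so this is immediate.

In the weak mode, a configuration related to a stuck $\C$ can perform only $\tau$, and its derivatives are again related to $\C$. Since processes are finite, it reaches by $\Rightarrow$ a distribution of stuck configurations, all with the context of $\C$. By induction on $i$, each $\C_i$ therefore reaches by $\Rightarrow$ a distribution of stuck configurations with the context of $\C_0$. As $\C_n$ is stuck, it has this context itself.
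\end{pf}

\begin{defn}\rm
A bisimulation $\R$ is \emph{robust} if the following holds. Let $\cf{P;X=\rho}\rel\cf{Q;X=\sigma}$ and $V=qv(P)\cup qv(Q)$. Let $X'\supseteq V$ be the variable set of a context, and let $\F$ be a completely positive, trace-nonincreasing map from operators on $X-V$ to operators on $X'-V$. Then $[P;\F\rho]\rel[Q;\F\sigma]$.
\end{defn}

\section{Testing bisimilarity in one context}

In this section we fix a kind and a mode. Enumerate $qVar$ as $a_1,b_1,a_2,b_2,\dots$, and put $T_k=\{a_1,b_1,\dots,a_k,b_k\}$. Let $\omega_k$ be a faithful state of $a_k,b_k$, and let $\Omega_k$ be the context $T_k=\omega_1\otimes\cdots\otimes\omega_k$. In the recursive calculus we assume that the infinite product $\Omega_\infty$ converges, as it does for the states (\ref{eq:omega}).

\begin{defn}\rm
The \emph{test system} has the states $\cf{P;T_k=\rho}$ with $qv(P)\subseteq T_k$. We call $k$ the \emph{level}. A step whose label mentions no variable outside $T_k$ gives a transition as before. The only other transitions are
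\[
\cf{P;T_k=\rho}\rto{\qc c?a_{k+1}}\cf{P';T_{k+1}=\rho\otimes\omega_{k+1}}\qquad\text{for }P\rto{\qc c?a_{k+1}}P'.
\]
Applying the clauses of Definition \ref{def:kinds} to this system defines \emph{test bisimilarity}.
\end{defn}

We begin with three lemmas. The first is a version of \cite[Lemma 5.5]{FDJY07} for the test system.

\begin{lem}\label{lem:env}
If $\cf{P;T_k=\rho}$ and $\cf{Q;T_k=\sigma}$ are test bisimilar, then $\rho$ and $\sigma$ have the same reduced state on every $V\subseteq T_k$ disjoint from $qv(P)\cup qv(Q)$.
\end{lem}
\begin{pf}
For ground bisimulation this follows from the state clause. For the other kinds we use induction on the total number of prefixes in $P$ and $Q$. If both are stuck, then $\rho=\sigma$. Otherwise we may assume that $P$ has a step. If it is a quantum input, we take it to be $\qc c?a_{k+1}$, by Lemma \ref{lem:step}(3).

Let $\mu$ be the result of this step and $\nu$ the result of a matching response. No process involved owns a variable of $V$. By Lemma \ref{lem:step}(1), the average reduced state on $V$ is that of $\rho$ for $\mu$, and that of $\sigma$ for $\nu$. The induction hypothesis applies to each pair in a coupling of $\mu$ and $\nu$, so the two averages are equal.
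\end{pf}

\begin{defn}\rm
A \emph{link} of level $k$ into $X$ is a map $\Lambda=\theta\otimes K$ from operators on $T_k$ to operators on $X$, given by the following data:
\begin{itemize}
\item a \emph{window} $W\subseteq T_k$ and an injection $\theta:W\to X$, which acts on operators by renaming qubits;
\item a linear map $K$ from operators on $T_k-W$ to operators on $X-\theta W$.
\end{itemize}
The link \emph{applies} to $\C=\cf{P;T_k=\rho}$ if $qv(P)\subseteq W$ and $\Lambda\rho$ is positive. We then put $\Lambda\C=[P\theta;\Lambda\rho]$. It applies to a measure if it applies to every element of the support, and it then acts linearly.
\end{defn}

The map $K$ need not be positive, so a link need not be a physical operation. This is what allows separable test states.

\begin{lem}\label{lem:transport}
Let $\alpha$ mention no quantum variable outside the window of $\Lambda$.
\begin{enumerate}
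\item If $\Lambda$ applies to $\C$ and $\C\rto\alpha\mu$, then $\Lambda$ applies to $\mu$ and $\Lambda\C\rto{\alpha\theta}\Lambda\mu$. If $\Lambda\C$ has mass one, all its $\alpha\theta$-transitions arise in this way.
\item If $\Lambda$ applies to $\D$ and $\D\resp\alpha\nu$, then $\Lambda$ applies to $\nu$ and $\Lambda\D\resp{\alpha\theta}\Lambda\nu$. The same holds for $\Rightarrow$ between measures.
\end{enumerate}
\end{lem}
\begin{pf}
Let $\C=\cf{P;\rho}$, and extend $\theta$ to a permutation of $qVar$. By Lemma \ref{lem:step}(2), the $\alpha$-steps $\{(\A_i,P_i)\}$ of $P$ correspond bijectively to the $\alpha\theta$-steps $\{(\A_i^\theta,P_i\theta)\}$ of $P\theta$. We have $qv(P_i)\subseteq W$, and $\A_i$ acts inside $W$. Hence
\[
\Lambda(\A_i\rho)=\A_i^\theta(\Lambda\rho).
\]
The right side is positive, so $\Lambda$ applies to $\mu=\sum_i[P_i;\A_i\rho]$. Also $\Lambda\mu=\sum_i[P_i\theta;\A_i^\theta\Lambda\rho]$, which is the result of the corresponding transition of $\Lambda\C$, and is zero if $\Lambda\C$ is zero. Self-inputs and release loops correspond as well, because $r\in qv(P)$ if and only if $\theta r\in qv(P\theta)$. This proves (1). Part (2) follows by taking sums and composing.
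\end{pf}

\begin{lem}\label{lem:widen}
Let $\Lambda=\theta\otimes K$ be a link of level $k$ into $X$ with window $W$, and let $r\in X-\theta W$. There is a link $\Lambda'=\theta'\otimes K'$ of level $k+1$, with window $W\cup\{a_{k+1}\}$, such that $\theta'$ extends $\theta$ by $a_{k+1}\mapsto r$ and
\[
\Lambda'(\rho\otimes\omega_{k+1})=\Lambda\rho\qquad\text{for all }\rho.
\]
\end{lem}
\begin{pf}
Write $\omega_{k+1}=\sum_jE_j\otimes F_j$ with two bases. Expanding in the basis $\{E_j\}$ on the qubit $r$, we have $K(Y)=\sum_jE_j\otimes K_j(Y)$ for some linear maps $K_j$. As $\{F_j\}$ is a basis on $b_{k+1}$, we can define $K'$ by $K'(Y\otimes F_j)=K_j(Y)$. For $Z$ on $W$ and $Y$ on $T_k-W$,
\[
\Lambda'(Z\otimes Y\otimes\omega_{k+1})=\sum_j\theta Z\otimes E_j\otimes K_j(Y)=\Lambda(Z\otimes Y).
\]
Such products span all operators on $T_k$.
\end{pf}

We can now prove the theorem on which the rest of the paper depends.

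\begin{thm}\label{thm:test}
Let $P$ and $Q$ be closed, and choose the enumeration so that $qv(P)\cup qv(Q)=\{a_1,\dots,a_m\}$. In the finite calculus let $N=m+n$, where each of $P,Q$ has at most $n$ quantum input prefixes. In the recursive calculus let $N=\infty$. The following are equivalent.
\begin{enumerate}
\item $P$ and $Q$ are bisimilar.
\item $\cf{P;\Omega_N}$ and $\cf{Q;\Omega_N}$ are bisimilar.
\item $\cf{P;\Omega_m}$ and $\cf{Q;\Omega_m}$ are test bisimilar.
\item There is a robust bisimulation which relates $\cf{P;\Gamma}$ and $\cf{Q;\Gamma}$ for every context $\Gamma$.
\end{enumerate}
\end{thm}
\begin{pf}
The implications from (4) to (1) and from (1) to (2) are trivial.

Assume (2). For a test state $\C$ of level $k\le N$, obtain the configuration $\C^+$ by tensoring its context with the remaining factors $\omega_{k+1},\omega_{k+2},\dots$ of $\Omega_N$. Relate two test states $\C,\D$ of level $k$ if $\C^+$ and $\D^+$ are bisimilar and each process has at most $N-k$ quantum input prefixes. The last condition is void if $N=\infty$.

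A process of level $k$ does not touch the later pairs. So for each label available to $\C$ in the test system, the transitions of $\C$ correspond exactly to those of $\C^+$, and likewise for responses. In the finite calculus every quantum input uses up a prefix, so $a_{k+1}$ is present when needed and the bound is maintained. The state clause passes from $\C^+,\D^+$ to $\C,\D$ by cancelling the common tensor factor. The relation is thus a test bisimulation, and (3) follows.

Assume (3). Let $\R$ consist of the pairs of configurations $(\Lambda\C,\Lambda\D)$, where $\C$ and $\D$ are test bisimilar and $\Lambda$ is a link applying to both. We first observe:
\begin{equation}\label{eq:key}
\text{if $\mu,\nu$ are test bisimilar and $\Lambda$ applies to both, then }\Lambda\mu\rel\Lambda\nu.
\end{equation}
Indeed, let $\rho,\sigma$ be the quantum states of a pair in a coupling of $\mu$ and $\nu$. By Lemma \ref{lem:env},
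\[
\tr\,\Lambda\rho=\tr\,K(\tr_W\rho)=\tr\,K(\tr_W\sigma)=\tr\,\Lambda\sigma.
\]
If this number $t$ is zero, both images vanish. Otherwise the images are $t$ times a pair of configurations, and the link $\theta\otimes t^{-1}K$ shows that this pair is in $\R$. Summing over the coupling gives (\ref{eq:key}).

Next let $\Gamma$ be a context $X=\rho$. Start from the link of level $0$ with $K(1)=\rho$, and apply Lemma \ref{lem:widen} with $r=a_1,\dots,a_m$ in turn. The resulting link has $\theta=\mathrm{id}$ and maps $\Omega_m$ to $\Gamma$. Hence $\cf{P;\Gamma}\rel\cf{Q;\Gamma}$.

It remains to show that $\R$ is a robust bisimulation. Take a pair $(\Lambda\C,\Lambda\D)$ in $\R$, with $\C=\cf{P_0;T_k=\rho}$ and $\D=\cf{Q_0;T_k=\sigma}$. By moving part of $\theta$ into $K$, we may assume that $W=qv(P_0)\cup qv(Q_0)$. For $\F$ as in the definition of robustness, $\theta\otimes\F K$ is a link applying to $\C$ and $\D$, so robustness follows from (\ref{eq:key}). The state clause is inherited from $\C$ and $\D$: renaming does not affect being stuck or $L$-blocked, $\rho=\sigma$ implies $\Lambda\rho=\Lambda\sigma$, and $\tr_{\theta W}\Lambda\rho=K(\tr_W\rho)$.

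For the transfer property, let $\Lambda\C\rto\beta\mu'$. Only owned variables can be output, so there are four cases.

(i) $\beta=\alpha\theta$, where $\alpha$ mentions no variable outside $W$. By Lemma \ref{lem:transport}(1), $\mu'=\Lambda\mu$ for some $\C\rto\alpha\mu$. Take a matching response $\D\resp\alpha\nu$. Then $\Lambda\D\resp\beta\Lambda\nu$ by Lemma \ref{lem:transport}(2), and $\mu'\rel\Lambda\nu$ by (\ref{eq:key}).

(ii) $\beta=r\up$ with $r\notin\theta W$. Then $\Lambda\D$ has the same loop.

(iii) $\beta=\qc c?r$ with $r\in X-\theta W$. Take $\Lambda'$ from Lemma \ref{lem:widen}. Since $P_0\theta=P_0\theta'$, the step performed is the $\theta'$-image of a step $P_0\rto{\qc c?a_{k+1}}P_0'$. So $\C\rto{\qc c?a_{k+1}}\C'$, where $\C'=\cf{P_0';\rho\otimes\omega_{k+1}}$ and $\Lambda'\C'=\mu'$. Take a matching response
\[
\D\Rightarrow\nu_1\rto{\qc c?a_{k+1}}\nu_2\Rightarrow\nu,
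\]
whose outer parts are absent unless the mode is weak. By Lemma \ref{lem:transport}, $\Lambda$ applies to $\nu_1$. By the identity in Lemma \ref{lem:widen}, $\Lambda'$ applies to $\nu_2$, and the $\theta'$-images of the input steps lead from $\Lambda\nu_1$ to $\Lambda'\nu_2$. None of them is a self-input, as $r\notin\theta W$. Using Lemma \ref{lem:transport} for the outer parts, we get
\[
\Lambda\D\Rightarrow\Lambda\nu_1\rto{\qc c?r}\Lambda'\nu_2\Rightarrow\Lambda'\nu,
\]
and $\Lambda'\C'\rel\Lambda'\nu$ by (\ref{eq:key}).

(iv) $\beta=\qc c?r:\gamma$ with $r\notin X$. Apply Lemma \ref{lem:widen} to the link $\rho'\mapsto\gamma\otimes\Lambda\rho'$ into $X\cup\{r\}$. This gives $\Lambda'$ with $\Lambda'(\rho'\otimes\omega_{k+1})=\gamma\otimes\Lambda\rho'$ for all $\rho'$. The argument of (iii) now applies with the label $\qc c?r:\gamma$.
\end{pf}

\section{Congruence of probabilistic bisimilarities}

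This section concerns the finite calculus. A statement about composite processes is always made under the assumption that they are well formed.

\subsection{Parallel composition}

We first show that the answer to the question of \cite{FDJY07} is negative.

\begin{exmp}\label{ex:neg}\rm
Let $p\ne q$, let $U$ and $U'$ be one-qubit unitaries, and put
\[
P=U[p].c!0.U'[q].\nil,\qquad Q=U'[q].c!0.U[p].\nil,\qquad R=\qc d?y.\nil.
\]
Both $P$ and $Q$ perform $\tau$, $c!0$, $\tau$ and stop in the same context. So $P\sim Q$, and also $qv(P)=qv(Q)$. Now $P\|R$ can perform $\tau$, $\qc d?p$, $c!0$ in this order. But $Q$ owns $p$ until after $c!0$, so $Q\|R$ cannot perform $\qc d?p$ before $c!0$. Thus $P\|R\not\approx Q\|R$. \hfill$\square$
\end{exmp}

In this example $P$ and $Q$ have no quantum input, and $R$ has no quantum operation. So even the special cases in \cite[Theorems 4.3(3), 5.6 and 5.7]{FDJY07} need a proviso about ownership. The next two lemmas show that ownership is the only obstruction. We write $\cf{P;\Gamma}\|R$ for $\cf{P\|R;\Gamma}$, and similarly for measures.

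\begin{lem}\label{lem:par}
If $\R$ is a robust $L$-bisimulation, then
\[
\mathcal S=\{(\C\|R,\D\|R)\mid\C\rel\D\}
\]
is an $L$-bisimulation. The same holds for plain bisimulations if $R$ ranges over processes without quantum input, and for ground bisimulations in the recursive calculus.
\end{lem}
\begin{pf}
Let $\C$ and $\D$ have the processes $P$ and $Q$. If $P\|R$ is $L$-blocked or stuck, then so is $P$, by Lemma \ref{lem:step}(3), and likewise for $Q$. This gives the state clause. In the ground case it follows by tracing out $qv(R)$. Now consider a transition of $\C\|R$ with label $\alpha$. In each case below, the resulting compositions are well formed by Lemma \ref{lem:step}(1).

(i) $P$ moves alone, or $\alpha$ is a release. Then $\C\rto\alpha\mu$, and $\alpha$ is not an input or release of a variable of $R$. A matching response $\D\resp\alpha\nu$ therefore gives $\D\|R\resp\alpha\nu\|R$.

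(ii) $R$ moves alone, and $\alpha$ is not of the form $\qc c?r$. Then $\D\|R$ can use the same step of $R$. Each branch applies a map to $qv(R)$ or adjoins a new qubit, and these lie outside $qv(P)\cup qv(Q)$. By robustness, the two results are related branch by branch.

(iii) $R$ moves alone by $R\rto{\qc c?r}R'$, so that $r\notin qv(P)$. For plain bisimulations this case is excluded. For ground bisimulations $r\notin qv(Q)$, and $\D\|R$ makes the same move. For $L$-bisimulations, respond to the loop $\C\rto{r\up}\C$. This gives $\D\Rightarrow\nu$ with $\C\rel\nu$, where no process in $\nu$ owns $r$, and $\nu=\D$ in the strong mode. Then $\D\|R\Rightarrow\nu\|R\rto{\qc c?r}\nu\|R'$. If $\qc c\in L$, then $r\notin qv(R)$, so this is not a self-input.

(iv) $P$ performs $\beta$, and $R$ performs the complementary action and becomes $R'$. If $\beta=\qc c?r$, then $R$ owns $r$, so $\beta$ is not a self-input of $P$. Hence there is a matching response $\D\Rightarrow\nu_1\rto\beta\nu_2\Rightarrow\nu$, with the outer parts absent unless the mode is weak. It gives
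\[
\D\|R\Rightarrow\nu_1\|R\rto\tau\nu_2\|R'\Rightarrow\nu\|R'.
\]
In all cases the results are related by $\mathcal S$.
\end{pf}

\begin{lem}\label{lem:tester}
For closed $P,Q$ and $L\subseteq Chan$ there are a finite $L_0\subseteq L$ and closed processes $G_0,G_1,\dots$, owning no qubits, with the following property. If $(P\|G_n)\backslash L_0\asymp(Q\|G_n)\backslash L_0$ for all $n$, then $P\asymp_LQ$.
\end{lem}
\begin{pf}
Let $S$ be a finite set containing all channels on which $P$, $Q$ or their derivatives can act, and let $L_0=L\cap S$. Outside $S$, choose distinct channels $stop$, $ok$, $\qc d$, and a copy $c'$ of each $c\in L_0$. Define the testers by $G_0=\nil$ and
\[
G_{n+1}=stop!0.\nil+\qc d?y.G_n+\sum_{c\in L_0}\bigl(c'?z.c!z.ok!0.G_n+c?z.c'!z.G_n\bigr),
\]
where $c'$ and $z$ are classical or quantum according to $c$. Write $\C_n$ for $(\C\|G_n)\backslash L_0$, and similarly for measures. Among configurations whose processes are derivatives of $P$ or $Q$, let $\C\rel\D$ if $\C_n\asymp\D_n$ for infinitely many $n$. We show that $\R$ is an $L$-bisimulation.

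Let $\C\rto\alpha\mu$ in the $L$-system, and take $n\ge2$ with $\C_n\asymp\D_n$. Then $\C_n$ can play as follows.
\begin{center}
\begin{tabular}{lll}
$\alpha$ & actions of $\C_n$ & result\\\hline
$\tau$, or input or output outside $L$ & $\alpha$ & $\mu_n$\\
$r\up$ & $\qc d?r$ & $\mu_{n-1}$\\
$c!w$ with $c\in L$ & $\tau,\ c'!w$ & $\mu_{n-1}$\\
$c?w$ with $c\in L$ & $c'?w,\ \tau,\ ok!0$ & $\mu_{n-1}$
\end{tabular}
\end{center}
Here $w$ is a value, a quantum variable, or of the form $r:\gamma$. In the last line the tester can receive $w$ because $\alpha$ is not a self-input. Denote the result by $\mu_{n'}$.

Let $\D_n$ respond to these actions in turn. Every configuration in $\mu_{n'}$ can perform $stop!0$. So every configuration at the end of the answer can do so after $\tau$-moves only, which forces its tester to be some $G_j$. On each branch of the answer, the tester has therefore run through complete summands. Each summand is identified by its visible actions. So the tester has run through the same summand as in the play above, with the same $w$, or has not moved if the first line applies.

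It follows that the answer ends in some $\nu_{n'}$, and that the moves of the process form a response $\D\resp\alpha\nu$ in the $L$-system. In the second line, the side condition on the tester's input says that the process does not own $r$ at that moment. In the last line the process receives $w$ from the tester, so it makes no self-input, and the earlier arrival of a new qubit does not affect its $\tau$-moves. In the strong mode the counting of moves leaves no room for other $\tau$-moves. We have thus found $\nu$ with $\mu_{n'}\asymp\nu_{n'}$.

The response may depend on $n$. However, only finitely many configurations occur in $\alpha$-responses of $\D$. So for infinitely many $n$ the same set of pairs occurs in the coupling of $\mu$ and $\nu$. All these pairs are in $\R$, and any one such $n$ gives a response with $\mu\rel\nu$.

Finally, suppose that $\C$ and $\D$ are $L$-blocked, and take $n\ge1$ with $\C_n\asymp\D_n$. The action $stop!0$ takes $\C_n$ to a stuck configuration with the context of $\C$. Since $\D$ has no $\tau$-move, the only response takes $\D_n$ to a stuck configuration with the context of $\D$. The two contexts are therefore equal.
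\end{pf}

Call a process \emph{conservative} if every step of it or of a derivative changes the set of owned variables exactly by adding the variable input or removing the variable output. This is similar to the linear typing discipline of \cite{CGLT26}.

\begin{thm}\label{thm:par}
Let $\asymp$ be $\sim$ or $\approx$.
\begin{enumerate}
\item If $P\asymp_LQ$, then $P\|R\asymp_LQ\|R$ for every $R$.
\item $P\|R\asymp Q\|R$ holds for every $R$ if and only if $P\asymp_\emptyset Q$.
\item Suppose $P\asymp Q$. Then $P\|R\asymp Q\|R$ for every $R$ without quantum input. If $P$ and $Q$ are conservative and $qv(P)=qv(Q)$, this holds for every $R$.
\end{enumerate}
\end{thm}
\begin{pf}
We may instantiate the free classical variables. Part (1) and the first claim of (3) follow from Theorem \ref{thm:test} and Lemma \ref{lem:par}. In (2), the `if' part follows from (1). The `only if' part is Lemma \ref{lem:tester} with $L=\emptyset$, where the restriction has no effect.

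For the last claim, restrict plain bisimilarity to pairs of conservative processes which own the same variables. Matching moves preserve this property, and release loops are matched by themselves. So $P\asymp_\emptyset Q$, and (2) applies.
\end{pf}

In particular, the relation proposed in the conclusion of \cite{FDJY07} is $\sim_\emptyset$. It is obtained by adding the single clause $qv(P)=qv(Q)$ to the definition of strong probabilistic bisimulation.

\subsection{The largest congruences}

We now take all combinators into account. Call a response \emph{strict} if it makes at least one transition on every branch. This differs from an ordinary response only for $\tau$ in the weak mode, where it has the form $\Rightarrow\rto\tau\Rightarrow$.

\begin{defn}\rm
We write $P\asymp^+Q$ if $qv(P)=qv(Q)$ and the following holds for every $L$, all values of the free classical variables, and every context $\Gamma$. Each transition of either of $\cf{P;\Gamma}$, $\cf{Q;\Gamma}$ in the $L$-system has a strict response from the other, with results related by $\asymp_L$.
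\end{defn}

Since the two initial contexts are equal, $\asymp^+$ is contained in every $\asymp_L$. In the strong mode, $\sim^+$ is just $\bigcap_L\sim_L$. If no derivative of $P$ or $Q$ has a self-input, it suffices to consider $L=Chan$, for which contexts are compared whenever neither process can perform $\tau$.

\begin{thm}\label{thm:cong}
$P\asymp^+Q$ if and only if $\mathsf K[P]\asymp\mathsf K[Q]$ for every term $\mathsf K$ with one hole. Thus $\sim^+$ and $\approx^+$ are the largest congruences contained in $\sim$ and $\approx$, respectively.
\end{thm}
\begin{pf}
Let $o$ be a classical channel on which no derivative of $P$ or $Q$ acts, and put $P^o=P+o!0.\nil$ and $Q^o=Q+o!0.\nil$. We use the following standard observation.

$(*)$ If an $L$-bisimulation $\R$ relates $\cf{P^o;\Gamma}$ and $\cf{Q^o;\Gamma}$, then every transition of $\cf{P;\Gamma}$ other than a release has a strict response from $\cf{Q;\Gamma}$, with results related by $\R$.

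Indeed, the result of the transition can never perform $o!0$, so no part of the response can remain at $Q^o$.

Suppose $P\asymp^+Q$. As $\asymp^+$ is contained in $\asymp$, it suffices to show that each combinator preserves $\asymp^+$. Equality of the sets of owned variables is clearly preserved, and it takes care of the initial release loops.

\emph{Prefix.} Since $qv(P)=qv(Q)$, the two prefixed processes have corresponding transitions. These lead, with equal probabilities and equal contexts, to corresponding instances of $P$ and $Q$. The instances are related by $\asymp_L$. For a quantum input we use here that $\asymp_L$ is invariant under permutations of $qVar$.

\emph{Sum and conditional.} A strict response of $Q$ to a move of $P$ is also a response of $Q+R$, because its first transition on each branch discards $R$. Moves of $R$ are answered by themselves. The same inputs are deleted from the $L$-system on both sides, as $qv(P+R)=qv(Q+R)$. The conditional is treated in the same way.

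\emph{Restriction and relabeling.} The $L$-system of $P\backslash L'$ is the $(L\cup L')$-system of $P$ with the actions on $L'$ deleted. Moreover, $P\backslash L'$ is $L$-blocked if and only if $P$ is $(L\cup L')$-blocked. So restricting an $(L\cup L')$-bisimulation gives an $L$-bisimulation, and strict responses are preserved. Likewise, relabeling by $f$ turns an $f^{-1}(L)$-bisimulation into an $L$-bisimulation.

\emph{Parallel composition.} Fix $L$. By the case of sums, $P^o\asymp_LQ^o$. Theorem \ref{thm:test} gives a robust $L$-bisimulation $\R$ relating these processes in every context. By $(*)$, the moves of $P$ have strict responses from $Q$ into $\R$. Cases (i) and (iv) of Lemma \ref{lem:par} turn them into strict responses to those moves of $P\|R$ which involve $P$. The results are related by the $L$-bisimulation $\mathcal S$. A move of $R$ alone is copied by $Q\|R$, since $qv(P)=qv(Q)$. Its results are related by Theorem \ref{thm:par}(1).

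Conversely, suppose that $\mathsf K[P]\asymp\mathsf K[Q]$ for all $\mathsf K$. Take $y\notin qv(P)\cup qv(Q)$. The process $\qc d?y.P$ can input exactly those variables of the context which are outside $qv(P)$, and it has no $\tau$-move. Comparing it with $\qc d?y.Q$ gives $qv(P)=qv(Q)$. Lemma \ref{lem:tester}, applied to the closed instances of $P^o$ and $Q^o$, gives $P^o\asymp_LQ^o$ for every $L$. Now $(*)$ yields $P\asymp^+Q$.

Finally, processes owning the same variables fit into the same terms $\mathsf K$, so $\asymp^+$ inherits transitivity from $\asymp$. Any congruence contained in $\asymp$ satisfies the condition on $\mathsf K$, and is therefore contained in $\asymp^+$.
\end{pf}

\section{Ground and open bisimilarity}

We turn to the recursive calculus. An \emph{open bisimulation} is a symmetric relation $\R$ satisfying the state clause of ground bisimulation and the following condition. If $\cf{P;\rho}\rel\cf{Q;\sigma}$ and $\E$ is a trace-preserving super-operator on $qVar-qv(P)$, then every transition of $\cf{P;\E\rho}$ has a response from $\cf{Q;\E\sigma}$, with results related by $\R$. The weak mode gives the open bisimulation of \cite{DF12}, and the simple mode gives that of \cite{FDY14}. As before, processes are open bisimilar if they are so in every context.

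\begin{thm}\label{thm:open}
In each of the three modes, the following are equivalent for closed processes $P$ and $Q$.
\begin{enumerate}
\item $P$ and $Q$ are open bisimilar.
\item $P$ and $Q$ are ground bisimilar.
\item $\cf{P;\Omega_\infty}$ and $\cf{Q;\Omega_\infty}$ are ground bisimilar, where $\Omega_\infty$ is the product of the separable states {\rm(\ref{eq:omega})} and $qv(P)\cup qv(Q)=\{a_1,\dots,a_m\}$.
\end{enumerate}
Moreover, ground bisimilarity of processes is preserved by parallel composition, restriction and relabeling.
\end{thm}
\begin{pf}
Every open bisimulation is ground, and every robust ground bisimulation is open. So the equivalence follows from Theorem \ref{thm:test}. That theorem and Lemma \ref{lem:par} give preservation by parallel composition. Restricting or relabeling a ground bisimulation clearly gives a ground bisimulation.
\end{pf}

Deng and Feng \cite{DF12} prove that weak open bisimilarity coincides with reduction barbed congruence. By their result, the weak version of condition (3) characterizes this congruence on processes as well.

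The next two examples show that the hypothesis on the test context cannot be weakened. The first shows that faithfulness is necessary.

\begin{exmp}\rm
Suppose that $\omega_1$ is not faithful. The operators $\tr_{b_1}((I\otimes Y)\omega_1)$ then form a proper subspace of the $2\times2$ matrices, closed under adjoints. Choose a Hermitian $B\ne0$ orthogonal to it, and put
\[
\E(Z)=\tr(Z)\,I/2,\qquad\F(Z)=\E(Z)+\varepsilon\,\tr(BZ)\,\sigma_3,
\]
where $\sigma_3=\mathrm{diag}(1,-1)$. The Choi matrix of $\E$ is positive definite, so $\F$ is a trace-preserving super-operator for small $\varepsilon>0$. Also $\E\omega_1=\F\omega_1$. The processes $\E[a_1].\qc c!a_1.\nil$ and $\F[a_1].\qc c!a_1.\nil$ are thus ground bisimilar in the resulting context $\Omega_\infty$. They are not ground bisimilar when $a_1$ has a state $\rho$ with $\tr(B\rho)\ne0$, because the qubits they output are in different states. \hfill$\square$
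\end{exmp}

The second is adapted from \cite[Example 5.1]{FDJY07}. It shows that uncorrelated contexts do not suffice, even if all of them are tested.

\begin{exmp}\rm
Let $M=|1\rangle\langle1|$, let $\sigma_0$ be the identity and $\sigma_1$ the bit flip, and read $\sigma_x[q].\nil$ as a sum of two conditionals. Put
\begin{align*}
Q&=M[q;x].\sigma_x[q].\nil+M[q;x].\sigma_{1-x}[q].\nil,\\
P&=Q+M[q;x].\sigma_0[q].\nil.
\end{align*}
The summands of $Q$ set $q$ to $|0\rangle$ and to $|1\rangle$. If $q$ is uncorrelated with the other qubits, $Q$ matches the extra summand of $P$ by mixing its own summands with the probabilities of the two outcomes. So the two configurations are bisimilar in the strong mode, both in the ground and in the plain sense.

Now let $q$ and another qubit be in the state $\frac12(|00\rangle\langle00|+|11\rangle\langle11|)$. Then $P$ can terminate in $|00\rangle$ or $|11\rangle$, each with probability $1/2$. But $Q$ chooses the final value of $q$ before measuring, and so independently of the other qubit. The two configurations are not even weakly bisimilar. \hfill$\square$
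\end{exmp}

Theorem \ref{thm:test} also gives a direct decision procedure, in which quantum inputs need not be removed beforehand.

\begin{cor}
Suppose that classical data range over a finite set, expressions are computable, and all matrices have algebraic entries. For recursion-free closed processes, $\sim$, $\approx$, $\sim_\emptyset$, $\approx_\emptyset$ and open bisimilarity in each mode are decidable.
\end{cor}
\begin{pf}
Use the states (\ref{eq:omega}). The part of the test system reachable from $\cf{P;\Omega_m}$ and $\cf{Q;\Omega_m}$ is finite and computable, and it is acyclic apart from release loops. Start with the pairs satisfying the state clause, and repeatedly delete pairs violating the transfer property. The responses of a state are finite in number in the simple mode, and otherwise form a computable polytope. So each check is a linear feasibility problem over the real algebraic numbers. Theorems \ref{thm:test} and \ref{thm:open} complete the proof.
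\end{pf}

\section{Conclusions and further work}

We have shown that bisimilarity of two qCCS processes in one faithful context already implies bisimilarity under all interference by the environment. For the equivalences of \cite{FDJY07}, entanglement and the non-commutativity of quantum operations are therefore no obstacle to parallel composition. What a partner can detect in addition is when a qubit is given up, and restriction further exposes the quantum state of a blocked process. These two observations determine the largest congruences. For full qCCS, the quantification over super-operators in open bisimilarity can be dropped when processes are compared.

Our results concern bisimulations between individual configurations. We have not treated the distribution-based equivalences of \cite{FY15,CGLT26}, and it would be interesting to know whether a single test context suffices for them. Links may enlarge distances between states, so our proof gives no bound for approximate bisimulation. Finally, the test system of a recursive process is in general infinite, and we leave open for which classes of such processes its bisimilarity is decidable.

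\begin{thebibliography}{99}

\bibitem{Al03}
J.~B. Altepeter et al.
Ancilla-assisted quantum process tomography.
{\em Physical Review Letters}, 90:193601, 2003.

\bibitem{AGN13}
E.~Ardeshir-Larijani, S.~J. Gay, and R.~Nagarajan.
Automated verification of quantum protocols by equivalence checking.
arXiv:1312.5951, 2013.

\bibitem{BB93}
C.~H. Bennett, G.~Brassard, C.~Cr\'epeau, R.~Jozsa, A.~Peres, and W.~K. Wootters.
Teleporting an unknown quantum state via dual classical and Einstein-Podolsky-Rosen channels.
{\em Physical Review Letters}, 70:1895--1899, 1993.

\bibitem{CGLT26}
L.~Ceragioli, F.~Gadducci, G.~Lomurno, and G.~Tedeschi.
Verification of quantum protocols adopting physically admissible schedulers.
arXiv:2604.23756, 2026.

\bibitem{CDP09}
G.~Chiribella, G.~M. D'Ariano, and P.~Perinotti.
Theoretical framework for quantum networks.
{\em Physical Review A}, 80:022339, 2009.

\bibitem{DL03}
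G.~M. D'Ariano and P.~Lo~Presti.
Imprinting complete information about a quantum channel on its output state.
{\em Physical Review Letters}, 91:047902, 2003.

\bibitem{DF12}
Y.~Deng and Y.~Feng.
Open bisimulation for quantum processes.
In {\em Proc. IFIP TCS}, 2012. Full version: arXiv:1201.0416.

\bibitem{FDY14}
Y.~Feng, Y.~Deng, and M.~Ying.
Symbolic bisimulation for quantum processes.
{\em ACM Transactions on Computational Logic}, 15(2), 2014. arXiv:1202.3484.

\bibitem{FDJY07}
Y.~Feng, R.~Duan, Z.~Ji, and M.~Ying.
Probabilistic bisimulations for quantum processes.
{\em Information and Computation}, 205(11):1608--1639, 2007. Statement numbers refer to arXiv:cs/0601014.

\bibitem{FDY12}
Y.~Feng, R.~Duan, and M.~Ying.
Bisimulation for quantum processes.
{\em ACM Transactions on Programming Languages and Systems}, 34(4):17, 2012.

\bibitem{FY15}
Y.~Feng and M.~Ying.
Toward automatic verification of quantum cryptographic protocols.
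In {\em Proc. CONCUR}, 2015. arXiv:1507.05278.

\bibitem{GN05}
S.~J. Gay and R.~Nagarajan.
Communicating quantum processes.
In {\em Proc. POPL}, pages 145--157, 2005.

\bibitem{JL04}
P.~Jorrand and M.~Lalire.
Toward a quantum process algebra.
In {\em Proc. 2nd International Workshop on Quantum Programming Languages}, 2004.

\bibitem{NC00}
M.~Nielsen and I.~Chuang.
{\em Quantum Computation and Quantum Information}.
Cambridge University Press, 2000.

\bibitem{QDD20}
X.~Qin, Y.~Deng, and W.~Du.
Verifying quantum communication protocols with ground bisimulation.
In {\em Proc. TACAS}, 2020.

\bibitem{SL95}
R.~Segala and N.~Lynch.
Probabilistic simulations for probabilistic processes.
{\em Nordic Journal of Computing}, 2(2):250--273, 1995.

\bibitem{WYL24}
H.~Wu, Q.~Yang, and H.~Long.
Branching bisimulation semantics for quantum processes.
{\em Information Processing Letters}, 186:106492, 2024.

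\bibitem{YFDJ09}
M.~Ying, Y.~Feng, R.~Duan, and Z.~Ji.
An algebra of quantum processes.
{\em ACM Transactions on Computational Logic}, 10(3), 2009. arXiv:0707.0330.

\end{thebibliography}

\end{document}
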